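# Writing arbitrary patterns in a globally coupled continuum system with one uniform parameter: Dynamics and thermodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a globally coupled chemical medium have shown that its state depends on the protocol used to change a control parameter. We prove that protocols can produce every pattern of bounded amplitude. The model is the complex Ginzburg–Landau equation with nonlinear global coupling, and the only input is the spatially uniform bifurcation parameter. This parameter switches between two values on opposite sides of the instability threshold, which may be arbitrarily close together. On a sufficiently long ring, such protocols steer generic initial states arbitrarily close to any prescribed profile with the conserved mean field, up to an explicit amplitude bound. The bound grows without limit with the upper parameter value. The hypotheses on the coefficients hold for the Brusselator values used in the simulations. As a consequence, the semigrand Gibbs free energy can be tuned over an interval at fixed chemostats, while the nonconservative work is exactly independent of the pattern.

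## I. Introduction

Global coupling makes oscillatory media form clusters, turbulence and chimera states. A standard model is the modified complex Ginzburg–Landau equation (MCGLE), whose nonlinear global coupling conserves a harmonic mean-field oscillation [1,2]. Its cluster and chimera states have been studied at fixed parameters [3,4]. With Brusselator coefficients, they have also been characterized thermodynamically [5].

Kumar [6] showed numerically that the way the control parameter is changed matters in this model. A forward sweep, a reverse sweep and a resetting protocol give different patterns and different thermodynamic traces. This leaves open how far the dependence extends: which states can a protocol produce? One might expect few, since all oscillators are identical and receive the same scalar signal.

Several theories address related questions. Global feedback and common inputs can shape clusters and phase distributions in phase models [7,8]. Agrachev and Sarychev proved controllability of continua of noninteracting points by several common controls, under a Lie-algebraic approximation hypothesis [9]. Polynomial vector fields have been used to verify hypotheses of this kind [10]. For interacting particles, there are results for finite systems with generic interactions [11] and local results for projections of nonlocal continuity equations [12]. Multiplicative control of the nonlinear heat and Ginzburg–Landau equations has been achieved with several spatially structured inputs [13,14]. These results do not cover the MCGLE driven by one bounded, uniform input.

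Here we show that this input suffices to write any pattern up to an explicit amplitude. We use the ensemble viewpoint of Ref. [9] and the Lie saturation method [15]. Two further ingredients are needed. The first is a bracket identity in which the mean-field coupling supplies a direction of motion that the input does not supply directly. The second is a procedure that converts a generic initial state into a seed whose quality does not depend on the system size. All results are analytical.

Section II describes the system and Sec. III the protocols. Section IV gives the thermodynamic framework. The results and their proofs are in Sec. V, and Sec. VI concludes. Three appendices contain the algebra and the estimates.

## II. System description

### II.1. Amplitude equation and conserved mean field

On a ring of length $l$, the MCGLE is

$$
\partial_tZ=\lambda Z-c|Z|^2Z+(1+i\alpha)\partial_r^2Z-(\lambda+i\nu)\langle Z\rangle+c\langle|Z|^2Z\rangle ,\tag{1}
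$$

where $c=1-i\beta$ and $\langle\cdot\rangle$ is the spatial average. For the Brusselator, the chemostat concentration $b$ enters only through $\lambda=(b-1-a^2)/2$. We keep $\alpha$, $\beta$ and $\nu$ fixed.

Averaging Eq. (1) gives $\langle Z\rangle=\eta e^{-i\nu t}$ for every function $\lambda(t)$. Thus no protocol changes $\eta$, which we take to be positive. Put $Z=\eta e^{-i\nu t}(1+u)$ and $x=r/l\in\mathbb T=\mathbb R/\mathbb Z$, and measure time in units of $\eta^{-2}$. Then $\langle u\rangle=0$ and

$$
u_t=\mu u+i\Omega u-c\bar u-cP\left(2|u|^2+u^2+|u|^2u\right)+\kappa(1+i\alpha)u_{xx},\tag{2}
$$

with

$$
Pg=g-\langle g\rangle,\qquad \mu=\frac{\lambda}{\eta^2}-2,\qquad \Omega=\frac{\nu}{\eta^2}+2\beta,\qquad \kappa=\frac1{(\eta l)^2}.
$$

The state space $E$ consists of the zero-mean functions in $H^1(\mathbb T;\mathbb C)$, and $\|\cdot\|$ is the $H^1$ norm. For $\kappa>0$ all solutions exist globally (Appendix B).

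We make two assumptions:

- **(H1)** $s^2+(\Omega-\alpha s)^2>1+\beta^2$ for all $s\ge0$.
- **(H2)** $2\beta\Omega\neq1+\beta^2$.

Condition (H1) says that on a long ring the uniform oscillation $u=0$ loses stability through an oscillatory long-wave instability at $\lambda=2\eta^2$. This is the threshold $\eta_c=\sqrt{\lambda/2}$ of Refs. [5,6]. Condition (H2) follows from (H1) whenever $|\beta|\ge1/\sqrt3$.

The parameters of Ref. [6] give $\beta=10/9$ and $\alpha=-2/9$. Both conditions then hold for every $\eta>0$ and $\nu\ge0$, since $\Omega\ge20/9$.

### II.2. Normal coordinate near the instability

Define

$$
\omega=\operatorname{sgn}(\Omega)\sqrt{\Omega^2-|c|^2},\qquad \sigma=\frac{-ic}{\Omega+\omega},\qquad u=\zeta+\sigma\bar\zeta .
$$

By (H1), $0<|\sigma|<1$, so $\zeta=(u-\sigma\bar u)/(1-|\sigma|^2)$. We describe states by $u$ or $\zeta$ interchangeably. At $\kappa=0$, Eq. (2) becomes

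$$
\zeta_t=(\mu+i\omega)\zeta+P\mathcal N(\zeta),\qquad
\mathcal N=p\zeta^2+q|\zeta|^2+d\bar\zeta^2+\text{cubic terms}.\tag{3}
$$

To find the coefficients, let $Q=2|u|^2+u^2$ and $\vartheta=(1+\beta^2-2\beta\Omega)/(2\omega)$. We have

$$
\sigma\bar c=-c\bar\sigma,\qquad c(1+\bar\sigma+\bar\sigma^2)=(1-|\sigma|^2)(1+i\vartheta).
$$

The quadratic part of $\mathcal N$ is therefore $-c(Q+\bar\sigma\bar Q)/(1-|\sigma|^2)$. Expanding it gives

$$
p=-(1+\bar\sigma)(1+i\vartheta),\qquad q=-2(1+\sigma)(1+i\vartheta),\qquad
d=-\sigma\,\frac{(1-3i\beta)-(1+3i\beta)\sigma}{1-|\sigma|^2}.
$$

Since $0<|\sigma|<1$, and $\vartheta\ne0$ by (H2),

$$
p\ne0,\quad d\neq0,\quad 2p+\bar q=-4(1+\bar\sigma)\ne0,\quad 2p-\bar q=-4i\vartheta(1+\bar\sigma)\ne0.\tag{4}
$$

## III. Protocols for altering the control parameter

Fix $\lambda_-<2\eta^2<\lambda_+$, with corresponding values $\mu_-<0<\mu_+$. A *protocol* is a piecewise continuous function $\mu:[0,t_f]\to[\mu_-,\mu_+]$. It is *two-valued* if it takes only the values $\mu_\pm$. A *hold* is an interval on which $\mu$ is constant. As in protocol-I of Ref. [6], the state is never reset.

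A state is *accessible* from another if protocols bring the second arbitrarily close to the first in $E$. This relation is transitive, by continuous dependence on initial data.

Two-valued protocols give the same accessible states. Indeed, the substitution $\zeta=e^{M}\tilde\zeta$, with $M(t)=\int_0^t\mu$, shows that the solution depends continuously on $M$ in the uniform norm. Every admissible $M$ is a uniform limit of primitives of two-valued protocols.

Let $\mathcal B\subset E$ be the basin of attraction of $u=0$ under the hold $\mu=\mu_-$. It is open and connected. Appendix B shows that

$$
\mathcal B=E\qquad\text{if}\quad\lambda_-\le\tfrac14(3-\beta^2)\eta^2.\tag{5}
$$

## IV. Nonequilibrium thermodynamic framework

As in Refs. [5,6], the concentrations $\mathbf n=(n_X,n_Y)$ of the two intermediates are reconstructed from the amplitude by

$$
\mathbf n=\mathbf n_0(b)+2\eta\operatorname{Re}\left[(1+u)U_{cH}e^{i\varphi}\right],\qquad \varphi=(f_{cH}-\nu)t.\tag{6}
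$$

Here $t$ is the unscaled time, $\mathbf n_0$ is the steady state, and $U_{cH}$ and $f_{cH}$ are the Hopf eigenvector and frequency. In thermodynamic statements we assume that Eq. (6) gives positive concentrations for $|u|\le R$, with $R$ as in Theorem 1 below.

We need three properties of the quantities used in Refs. [6,16].

*Entropy production rate.* The reaction part has a density that is continuous in $\mathbf n$. The diffusion part is quadratic in $\partial_r\mathbf n$.

*Semigrand Gibbs free energy.* Its density is $n_X\ln n_X+n_Y\ln n_Y$ plus an affine function of $\mathbf n$.

*Nonconservative work.* Its rate is a combination of the currents $k_2bn_X-k_{-2}[\mathrm D]n_Y$ and $k_4n_X-k_{-4}[\mathrm E]$, with coefficients set by the chemostats. It is therefore affine in $\mathbf n$.

## V. Results and Discussion

### V.1. Main result: Every pattern of bounded amplitude can be written

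Let $\Gamma=(1+|\sigma|)/(1-|\sigma|)$, and define $R>0$ by

$$
2|c|\,\Gamma^2R\,(3+\Gamma R)=\mu_+.\tag{7}
$$

Note that $R\to\infty$ as $\mu_+\to\infty$.

**Theorem 1.** *Assume (H1) and (H2). For every sufficiently large $l$ there is an open dense set $\mathcal B^*\subset\mathcal B$ with the following property. Let $v:\mathbb T\to\mathbb C$ be measurable, with $\langle v\rangle=0$ and $\|v\|_\infty<R$, and let $\delta>0$. There is an $l_0$, independent of the initial state, such that for all $l\ge l_0$ and all $u(0)\in\mathcal B^*$ some two-valued protocol gives*

$$
\|u(t_f)-v\|_{L^2}<\delta,\qquad \|u(t_f)\|_\infty<R .
$$

*The norm $\|u(t_f)\|$ is bounded independently of $l$ and $u(0)$. If $v$ is a constant multiple of a real $H^1$ function, the approximation can be achieved in $H^1$, and hence uniformly.*

The last sentence covers the snapshot diagnostics of Ref. [6]. Fix a sampling grid in $r/l$, divided into bins. Choose a real $v$ that is constant on some bins and oscillates on the others. The corresponding quadrature of $u$ then shows any prescribed arrangement of coherent and incoherent bins. Coherent, chimera and multichimera snapshots thus all arise from one initial state, with the position and width of each domain chosen in advance.

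Three features of the theorem cannot be removed.

1. *The window must reach the threshold.* If $\lambda_+<2\eta^2$, the linear propagator is bounded by $Ce^{\mu_+t}$ with $\mu_+<0$ (Appendix C). An open set of initial states then decays under every protocol.
2. *Some initial states must be excluded.* A state that is invariant under a reflection of the ring remains so.
3. *The length $l_0$ must depend on the target and the tolerance.* At fixed $l$, the states reachable from one initial state are bounded in $H^1$ (Appendix B). They are precompact in $L^2$, whereas the set of targets is not.

The protocol has three stages. It prepares a small elliptical seed, deforms the seed by resonant modulation, and amplifies the result. We begin with the middle stage.

### V.2. Resonant modulation: Deforming a seed

In this subsection $\kappa=0$. For a polynomial $g$ in $\zeta$ and $\bar\zeta$, let $\hat g$ be the vector field $\zeta\mapsto Pg(\zeta)$ on $E$. An *elementary map* is either multiplication by a nonzero complex number, or a flow map of $\hat g$ with

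$$
g=\rho p\zeta^2+\bar\rho q|\zeta|^2\qquad\text{or}\qquad g=\rho\bar\zeta^2,\qquad \rho\in\mathbb C.\tag{8}
$$

**Lemma 1.** *Let $\Psi$ be a finite composition of elementary maps, defined on a compact set $\mathcal K\subset E$. There are protocols whose solution maps $\Phi_\epsilon$ satisfy $\epsilon^{-1}\Phi_\epsilon(\epsilon\,\cdot)\to\Psi$ as $\epsilon\to0$, uniformly on a neighborhood of $\mathcal K$.*

*Proof.* Put $\zeta=\epsilon e^{M+i\omega t}y$ in Eq. (3). For bounded $M$ and $y$,

$$
\dot y=\epsilon e^{M}P\left(pe^{i\omega t}y^2+qe^{-i\omega t}|y|^2+de^{-3i\omega t}\bar y^2\right)+O(\epsilon^2).
$$

On a fixed time interval $y$ changes by $O(\epsilon)$. Holds at $\mu_-$, $0$ and $\mu_+$ therefore realize every complex multiplication in the limit.

Next, for $k=1$ or $k=3$, choose $\mu=\dot M$ with

$$
e^{M(t)}=\frac{1+\delta_0\cos(k\omega t+\psi)}{1+\delta_0\cos\psi}.
$$

This is admissible for a small fixed $\delta_0>0$. Over one period $2\pi/|\omega|$, the variable $\zeta/\epsilon$ undergoes the map

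$$
y\mapsto y+\epsilon\hat g(y)+O(\epsilon^2).
$$

Here $g$ is of the first type in (8) for $k=1$, and of the second type for $k=3$ because $d\neq0$. The coefficient $\rho$ is nonzero, and $\psi$ sets its argument freely. Iterating this map $\lfloor t/\epsilon\rfloor$ times is a convergent Euler scheme for the flow of $\hat g$, because polynomial fields are Lipschitz on bounded subsets of $E$. Concatenating protocols gives $\Psi$. ∎

Let $\mathcal C(\xi)$ be the closure in $E$ of the orbit of $\xi$ under finite compositions of elementary maps. The central fact, proved in Appendix A, is the following.

**Lemma 2.** *For every polynomial $g$, the local flow of $\hat g$ preserves $\mathcal C(\xi)$ in both time directions.*

**Lemma 3.** *If $\xi\in E$ is a smooth embedding $\mathbb T\to\mathbb C$, then $\mathcal C(\xi)$ contains every smooth zero-mean embedding with the same orientation.*

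*Proof.* Two such embeddings are joined by an isotopy $\Theta_t$ of the plane, $0\le t\le1$, generated by a smooth compactly supported field $h_t$ [17]. The path $\xi_t=P\Theta_t(\xi)$ solves

$$
\dot\xi_t=Ph_t\big(\xi_t+\langle\Theta_t(\xi)\rangle\big).
$$

Regard the average on the right as a given function of $t$. Approximate $z\mapsto h_t(z+\langle\Theta_t(\xi)\rangle)$ in $C^2$ on a large disc, uniformly in $t$, by polynomials that are piecewise constant in $t$. The corresponding solutions stay in $\mathcal C(\xi)$ by Lemma 2. They converge to $\xi_t$ in $E$ by Gronwall's inequality, and $\mathcal C(\xi)$ is closed. ∎

### V.3. Diffusive filtering: Preparing a seed

We now take $\kappa>0$. Let $E_1$ be the space of first harmonics

$$
\xi=A_+e^{2\pi ix}+A_-e^{-2\pi ix},
$$

and let $\Pi_1$ be the projection onto it. Put

$$
|\xi|^2=|A_+|^2+|A_-|^2,\qquad \chi(\xi)=\frac{|A_+|^2-|A_-|^2}{|\xi|^2}.
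$$

If $\chi\neq0$, then $\xi$ is an embedded ellipse. If $\chi=0$, it is a doubly traversed segment, and this happens exactly when $\xi$ is invariant under a reflection of the ring.

A long hold at $\mu_-$ leaves only the first harmonic, and a hold at $\mu_+$ restores its size. Appendix C proves the following precise version.

**Lemma 4.** *There are constants $r_0,C>0$ such that for all small $\kappa>0$ there exist real-analytic maps $\Lambda:\mathcal B\to E_1$ and $W:\{\xi\in E_1:|\xi|\le r_0\}\to E$ with these properties. Both maps commute with reflections of the ring.*

*(a) The ball $\|\zeta\|\le r_0$ lies in $\mathcal B$, and on it $\|\Lambda(\zeta)-\Pi_1\zeta\|\le C\|\zeta\|^2$.*

*(b) $\|W(\xi)-\xi\|_{H^2}\le C|\xi|^2$.*

*(c) If $\xi\neq0$ is a positive multiple of $\Lambda(\zeta)$ and $|\xi|\le r_0$, then $W(\xi)$ is accessible from $\zeta$.*

We shall also use the vanishing-diffusion limit:

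**(D)** Fix a protocol and a compact set of initial states whose solutions exist at $\kappa=0$. As $\kappa\to0$, the solution maps converge uniformly on that set.

This follows from Duhamel's formula and Gronwall's inequality. The linear semigroups are uniformly bounded by Eq. (C1), and they converge strongly, hence uniformly on compact sets.

Let $\mathcal D(\zeta)=|A_+|^2-|A_-|^2$, evaluated on $\Lambda(\zeta)$, and define

$$
\mathcal B^*=\{\zeta\in\mathcal B:\mathcal D(\zeta)\ne0\}.
$$

The function $\mathcal D$ is analytic on the connected set $\mathcal B$. By Lemma 4(a) it does not vanish identically. Hence $\mathcal B^*$ is open and dense in $\mathcal B$.

The ellipse $\Lambda(\zeta)$ may be arbitrarily thin, which would make $l_0$ depend on the initial state. The next lemma removes this difficulty.

**Lemma 5.** *For all small $\kappa$, from every $\zeta\in\mathcal B^*$ a state $\zeta'\in\mathcal B$ with $|\chi(\Lambda(\zeta'))|\ge\frac12$ is accessible.*

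*Proof.* Let $\Psi$ be the flow of $P\bar\zeta^2$ over a small time $t_*$. Then

$$
\Psi(\xi)=\xi+t_*P\bar\xi^2+t_*^2P(\bar\xi P\xi^2)+O(t_*^3).
$$

So $\Pi_1\Psi$ sends $A_\pm$ to $A_\pm(1+t_*^2|A_\pm|^2)+O(t_*^3)$. Use $\chi$ and the two phases as coordinates on the part $|\chi|\le\frac12$ of the sphere $|\xi|=1$. There

$$
\chi(\Pi_1\Psi(\xi))=\chi+t_*^2\chi(1-\chi^2)+O(t_*^3)
$$

in $C^1$. Fix $t_*$ so small that the $\chi$-derivative of this function is at least $1+t_*^2/5$.

Take the protocol that Lemma 1 provides for $\Psi$. Let $\Phi_{\epsilon,\kappa}$ be its solution map with diffusion, and set

$$
\mathcal F(\xi)=\epsilon^{-1}\Lambda\big(\Phi_{\epsilon,\kappa}(W(\epsilon\xi))\big).
$$

For fixed $\epsilon$, the states $W(\epsilon\xi)$ are bounded in $H^2$ uniformly in $\kappa$, so they lie in a compact subset of $E$. Lemma 1, Lemma 4 and (D) now show that $\mathcal F$ is uniformly as close to $\Pi_1\Psi$ as we wish, if first $\epsilon$ and then $\kappa$ are taken small.

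These estimates use only the linear bounds and the polynomial form of the nonlinearity. They remain valid when $\zeta$ and $\bar\zeta$ are treated as independent complex variables. They therefore hold on a fixed complex neighborhood of the sphere, where the maps are holomorphic. Cauchy's estimates give closeness in $C^1$, so we can arrange that

$$
\partial_\chi(\chi\circ\mathcal F)\ge1+t_*^2/6\qquad\text{for }|\chi|\le\tfrac12 .
$$

Since $\mathcal F$ commutes with reflections, $\chi\circ\mathcal F$ vanishes at $\chi=0$. Hence

$$
|\chi(\mathcal F(\xi))|\ge(1+t_*^2/6)\,|\chi(\xi)|\qquad\text{for }|\chi(\xi)|\le\tfrac12 .
$$

By Lemma 4(c), $W(\epsilon\xi)$ is accessible from $\zeta$ for $\xi=\Lambda(\zeta)/|\Lambda(\zeta)|$. The protocol then produces a state in $\mathcal B$ whose image under $\Lambda$ is $\epsilon\mathcal F(\xi)$. Finitely many repetitions raise $|\chi|$ to at least $\frac12$. ∎

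### V.4. Amplification: Proof of Theorem 1

*Step 1: Approximating the target by embeddings.* We claim that $v$ is an $L^2$ limit of smooth zero-mean embeddings $v_*$ with $\|v_*\|_\infty<R$, and that either orientation can be used.

Choose an open disc $D$ centered at $0$, of radius between $\|v\|_\infty$ and $R$. Approximate $v$ by a step function with distinct values $v_j\in D$. Shrink its intervals slightly to obtain disjoint closed arcs $I_j$.

Start from a circle in $D$ with the desired orientation, and pick one point in each arc. An orientation-preserving diffeomorphism supported in $D$ sends these points to the $v_j$. Reparametrize the circle so that each $I_j$ is mapped as close to its chosen point as needed. The resulting embedding takes values in $D$ and is close to $v$ in $L^2$. Subtracting its small mean proves the claim.

For real $v\in H^1$, first approximate $v$ in $H^1$ by a smooth function with a unique, nondegenerate global minimum. A sublevel set just above the minimum is an arc $I$, and $v'\neq0$ at its ends. Choose a smooth real $h$ of zero mean, with $h'<0$ inside $I$ and $h'>0$ outside.

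The curves $v\pm i\epsilon h$ are embeddings of opposite orientations. Indeed, $h$ separates points within $I$ and within its complement, $v$ separates the two sets, and $v'$ and $h'$ never vanish together. These curves converge to $v$ in $H^1$ as $\epsilon\to0$. Multiplying by a constant gives the case stated in the theorem.

*Step 2: Amplification at $\kappa=0$.* Solve Eq. (3) backward from $v_*$ with $\mu=\mu_+$. Let $R'=\|v_*\|_\infty<R$, measured in the coordinate $u$. On the ball $\|\zeta\|_\infty\le R'/(1-|\sigma|)$, which contains the starting point, we have $|u|\le\Gamma R'$. Therefore

$$
\|P\mathcal N(\zeta)\|_\infty\le2|c|\Gamma^2R'(3+\Gamma R')\,\|\zeta\|_\infty .
$$

By Eq. (7), the coefficient is less than $\mu_+$. So $\|\zeta(-t)\|_\infty$ decays exponentially as $t\to\infty$.

The function $y(t)=e^{(\mu_++i\omega)t}\zeta(-t)$ satisfies $\|\dot y\|\le C\|\zeta(-t)\|_\infty\|y\|$. It thus converges in $E$ to a limit $y_\infty$. If $\xi$ is an ellipse with the orientation of $v_*$, Lemmas 2 and 3 give $y_\infty\in\mathcal C(\xi)$.

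Put $t_n=2\pi n/|\omega|$ and $\epsilon_n=e^{-\mu_+t_n}$, so that $\zeta(-t_n)=\epsilon_ny(t_n)$. Let $\Phi_+^{t}$ denote the hold at $\mu_+$. Because $\int_0^\infty\|\zeta(-t)\|\,dt$ is finite, Gronwall's inequality gives

$$
\|\Phi_+^{t_n}(\epsilon_ny')-v_*\|\le C\,\|y'-y(t_n)\|\tag{9}
$$

whenever the right side is small. The constant $C$ does not depend on $n$.

*Step 3: Assembling the protocol.* Choose one approximant $v_*$ for each orientation. Choose $\delta'\in(0,1)$ so that every state within $H^1$ distance $\delta'$ of either approximant satisfies the conclusions of the theorem. Consider the compact set

$$
\mathcal K=\{\xi\in E_1:|\xi|=1,\ |\chi(\xi)|\ge\tfrac12\},
$$

and fix $\xi_0\in\mathcal K$. By Step 2, some composition $\Psi$ of elementary maps sends $\xi_0$ as close to the corresponding $y_\infty$ as we wish.

By continuity of $\Psi$, Lemma 1 and Eq. (9), there is a closed ball $O\subset E$ around $\xi_0$ with the following property. For every large $n$, the protocol of Lemma 1 with $\epsilon=\epsilon_n$, followed by a hold at $\mu_+$ of length $t_n$, maps $\epsilon_nO$ to within $\delta'/2$ of $v_*$ at $\kappa=0$.

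By Lemma 4(b), we can fix $n$ so large that $W(\epsilon_n\xi)\in\epsilon_nO$ for all small $\kappa$ and all $\xi$ in a neighborhood of $\xi_0$ in $\mathcal K$. These states lie in a compact subset of $\epsilon_nO$. By (D), the same protocol brings them within $\delta'$ of $v_*$ for all small $\kappa$.

Finitely many such neighborhoods cover $\mathcal K$. Choose $l_0$ so that every smallness condition on $\kappa$, including those of Lemmas 4 and 5, holds for $l\ge l_0$.

Now let $u(0)\in\mathcal B^*$. By Lemmas 5 and 4(c), there is a $\xi\in\mathcal K$ such that $W(\epsilon\xi)$ is accessible for every small $\epsilon$. The protocol attached to a neighborhood containing $\xi$ completes the steering. By Sec. III, the whole protocol can be made two-valued. ∎

**Corollary 1 (rewriting).** *Assume also the inequality in (5). Fix finitely many targets as in Theorem 1 and a tolerance $\delta$. For all large $l$, there is a residual set of initial states from which any infinite sequence of these targets can be displayed in order by two-valued switching.*

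*Proof.* Protocols with rational durations and switching times suffice, and there are countably many. For each of them, with solution map $\Phi$, the function $\mathcal D\circ\Phi$ is analytic on $E$. It is not identically zero, because the linearization of $\Phi$ at $0$ sends ellipses to ellipses. Outside the union of the zero sets of these functions, every state reached lies in $\mathcal B^*$. Theorem 1 can then be applied repeatedly. ∎

### V.5. Thermodynamic results: What a protocol can and cannot change

For a continuous density $F(\mathbf n)$, possibly vector-valued, let $\bar F(u)$ be its average over the phase $\varphi$ in Eq. (6), at fixed $u$ and $b$.

**Corollary 2.** *Fix the value of $b$ at which the snapshot is read.*

*(i) The mean concentrations and the total nonconservative work rate are independent of $u$. Each has the form $w_0+\eta\operatorname{Re}(w_1e^{i\varphi})$, with $w_0$ and $w_1$ independent of the protocol.*

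*(ii) Let $\pi$ be any zero-mean probability measure with compact support in $|u|<R$. On sufficiently long rings, protocols starting in $\mathcal B^*$ bring $\langle\bar F(u(t_f))\rangle$ arbitrarily close to $\int\bar F\,d\pi$. Every state with $\|u\|_\infty<R$ gives a value of this form. At fixed accuracy, the diffusive entropy production per unit length of the prepared states is $O(l^{-2})$.*

*(iii) There is a $g_*>0$ such that the phase-averaged excess of semigrand free energy over the uniform oscillation, per unit length, can be brought arbitrarily close to any value in $[0,g_*]$.*

*Proof.* Part (i) holds because these quantities are affine in $\mathbf n$ and $\langle u\rangle=0$.

For (ii), choose a target $v$ with distribution $\pi$, and apply Theorem 1 and the uniform continuity of $\bar F$ on $|u|\le R$. For the converse, take $\pi$ to be the distribution of $u$. The bound on the diffusive part follows from $\partial_r=l^{-1}\partial_x$ and the $H^1$ bound in Theorem 1.

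For (iii), give $\pi$ mass $1-\theta$ at $0$ and mass $\theta/2$ at each of $\pm R/2$. The excess is linear in $\theta$. It is positive for $\theta>0$, by strict convexity of the free-energy density. ∎

Reference [6] observed that the work follows the mean concentration, and attributed its irregular trace to the protocol rather than to the pattern. Part (i) makes this exact. With a dwell time $\tau$, successive snapshots sample a sinusoid at phase steps $(f_{cH}-\nu)\tau$, whatever the pattern. The free energy, by contrast, does depend on the pattern and can be tuned through it.

## VI. Conclusion

The protocol dependence found numerically in Ref. [6] is part of a general controllability property. On long rings, switching one uniform parameter between two values can approximate every profile that has the conserved mean field and respects the amplitude bound (7). Generic initial states suffice, and the two values may be arbitrarily close to threshold. The reachable values of phase-averaged local thermodynamic quantities follow from this description.

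The result has limits. The length $l_0$ is not estimated, so no claim is made about the particular value $l=500$ used in Ref. [6]. The protocol depends on the initial state and may be long. A narrow window guarantees only low-contrast patterns, and the written patterns are not shown to be attractors. We have kept $\nu$ fixed, so the variant in which $\nu$ is tied to $\lambda$, as in Ref. [5], is not covered. Finally, the statements concern Eqs. (1) and (6) rather than the underlying reaction–diffusion system, and they omit the cost of driving the chemostats.

## APPENDIX A: Proof of Lemma 2

**Invariant fields.** We use a theorem of Brezis [18]. A closed subset $\mathcal C$ of a Banach space is forward invariant under a locally Lipschitz field $Y$ if and only if

$$
\operatorname{dist}(\zeta+tY(\zeta),\mathcal C)=o(t)\qquad(t\downarrow0)
$$

at every $\zeta\in\mathcal C$.

Let $\mathcal L$ be the set of smooth fields on $E$ whose local flows preserve $\mathcal C=\mathcal C(\xi)$ in both directions. It contains the generators of the elementary maps. Applying the criterion to products and commutators of flows shows that $\mathcal L$ is a Lie algebra, with bracket $[X,Y]=DY\,X-DX\,Y$.

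The criterion is pointwise, which gives a further property:

**(P)** A smooth field belongs to $\mathcal L$ if, at each point of $\mathcal C$, it agrees with some element of $\mathcal L$.

In particular, $\mathcal L$ is closed under multiplication by smooth functions of the state.

We complexify $\mathcal L$ and keep the same symbol. Write $z=\zeta$ and $w=\bar\zeta$, and represent a field by the pair $(\dot z,\dot w)$. Conjugation sends $(A,B)$ to $(\bar B,\bar A)$ and preserves $\mathcal L$. Since $\rho$ in (8) is arbitrary, $\mathcal L$ contains $(z,0)$, $(0,w)$ and

$$
G=P(pz^2,\bar qzw),\quad \bar G=P(qzw,\bar pw^2),\quad T=P(0,z^2),\quad\bar T=P(w^2,0).
$$

**Linear fields.** The missing linear fields are $N=(0,z)$ and $\bar N=(w,0)$. Put

$$
m_j=\langle z^j\rangle,\qquad m_{11}=\langle zw\rangle,\qquad h=z^3-m_2z-m_3,\qquad V=(0,h).
$$

Brackets differentiate the averages as well. Using

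$$
\langle z\rangle=0,\qquad G(m_2)=2pm_3,\qquad T(m_{11})=m_3,\qquad T(m_2)=T(m_3)=0,
$$

we find

$$
\begin{aligned}
[G,T]&=(2p-\bar q)V,\\
[G,V]&=P\big(0,\ (3p-\bar q)z^4-(4p-\bar q)m_2z^2-(2p-\bar q)m_3z\big),\\
K:=[\bar G,T]&=P\big(-qh,\ 2(q-\bar p)z^2w-2qm_{11}z+2\bar pm_2w\big),\\
[K,T]&=P\big(0,\ (2\bar p-4q)z^4+4(q-\bar p)m_2z^2+4qm_3z\big).
\end{aligned}
$$

By (4), $V\in\mathcal L$. Eliminating $z^4$ gives

$$
(3p-\bar q)[K,T]-(2\bar p-4q)[G,V]=\Delta\,m_3N+\text{const}\cdot m_2T,\tag{A1}
$$

where

$$
\Delta=4p(2\bar p+q)-2\bar p(2p+\bar q),\qquad|\Delta|\ge2|p|\,|2p+\bar q|>0 .
$$

Hence $m_3N\in\mathcal L$. The right side of (A1) comes entirely from the mean-field terms.

Where $m_3\neq0$, the field $N$ agrees with a constant multiple of $m_3N$. Where $m_3=0$,

$$
[\bar T,m_3N]=\bar T(m_3)\,N=3\left(\langle|\zeta|^4\rangle-|m_2|^2\right)N .
$$

The coefficient is positive unless $\zeta^2$ is constant. For a continuous zero-mean $\zeta$ this forces $\zeta=0$, where $N$ vanishes. By (P), $N\in\mathcal L$, and so $\bar N\in\mathcal L$.

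**Quadratic fields.** We have $[\bar N,T]=P(-z^2,2zw)$. Since $2p+\bar q\ne0$, this field and $G$ span $P(z^2,0)$ and $P(0,zw)$. Together with $T$ and the conjugates, we obtain all quadratic fields.

**Higher degrees.** Suppose that $\hat g\in\mathcal L$ for all polynomial planar fields $g$ of degree at most $j$, where $j\ge2$. For a quadratic field $g_1$ and a field $g_2$ of degree $j$,

$$
[\hat g_1,\hat g_2]=\widehat{[g_1,g_2]}-P\big(Dg_2\,\langle g_1\rangle\big)+P\big(Dg_1\,\langle g_2\rangle\big).
$$

The last two terms are combinations of fields of degree less than $j$, with coefficients that are smooth functions of the state. They lie in $\mathcal L$ by (P), so $\widehat{[g_1,g_2]}\in\mathcal L$.

It remains to check that these planar brackets span degree $j+1$. We have

$$
\begin{aligned}
[(z^2,0),(0,z^kw^{j-k})]&=k\,(0,z^{k+1}w^{j-k}),\qquad1\le k\le j,\\
[(0,zw),(0,w^j)]&=(j-1)(0,zw^j),\\
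[(w^2,0),(0,zw^{j-1})]&=(-2zw^j,w^{j+1}).
\end{aligned}
$$

The first two lines and their conjugates give all monomial fields except $(0,w^{j+1})$ and its conjugate. The third line supplies these. Induction completes the proof. ∎

## APPENDIX B: Energy estimates

For $u=u_1+iu_2$, expansion gives

$$
\operatorname{Re}\left[c\big(|1+u|^2(1+u)-1\big)\bar u\right]
=\frac{3-\beta^2}{4}|u|^2+\frac{(\beta u_1-u_2)^2}{4}+\Big(|u|^2+\frac{3u_1-\beta u_2}{2}\Big)^2 .
$$

Let $Y=\langle|u_x|^2\rangle$. Multiply Eq. (2) by $\bar u$ and average. The projection $P$ drops out because $\langle u\rangle=0$. This yields

$$
\frac12\frac{d}{dt}\langle|u|^2\rangle+\kappa Y\le
\min\left\{\Big(\frac{\lambda}{\eta^2}-\frac{3-\beta^2}{4}\Big)\langle|u|^2\rangle,\ \ C-\frac12\langle|u|^4\rangle\right\}.
$$

Differentiating Eq. (2) in $x$ and using $\|u\|_\infty^2\le Y$ gives $\dot Y\le C(1+Y)Y$. The constants depend on the parameter window but not on the protocol.

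The second entry of the minimum bounds $\langle|u|^2\rangle$ and $\int_t^{t+1}Y$ uniformly in time. The uniform Gronwall lemma [19] then bounds $Y$ uniformly in time and in the protocol. This proves global existence and the $H^1$ bound used in Sec. V.1.

Under the inequality in (5), the first entry gives $\int_0^\infty Y<\infty$ for the hold at $\mu_-$. Since $\dot Y$ is bounded above, $Y\to0$. This proves (5).

## APPENDIX C: Proof of Lemma 4

**Linear bounds.** Let $L$ be the linear part of Eq. (2) at $\mu=0$, and put $s_1=4\pi^2\kappa$. On the $k$th Fourier mode, with $s=s_1k^2$, it acts as $-s+J_s$, where

$$
J_su=i(\Omega-\alpha s)u-c\bar u,\qquad J_s^2=|c|^2-(\Omega-\alpha s)^2 .
$$

For $s$ below some $s_0>0$, the group $e^{tJ_s}$ is periodic and uniformly bounded. For $s\ge s_0$, the matrix $-s+J_s$ has negative trace and, by (H1), positive determinant. Its exponential is bounded by $Ce^{-c_0t}$ for some $c_0>0$. This follows from compactness for bounded $s$, and from the bound $e^{(|c|-s)t}$ for large $s$.

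Hence, for small $\kappa$ and $t\ge0$,

$$
\|e^{tL}\|\le Ce^{-s_1t},\qquad\|e^{tL}(1-\Pi_1)\|\le Ce^{-4s_1t},\qquad\|e^{-tL}\Pi_1\|\le Ce^{s_1t}.\tag{C1}
$$

These bounds hold on zero-mean functions in $H^1$ and in $H^2$, with $C$ independent of $\kappa$. Under a protocol, the linear propagator is $e^{M(t)}e^{tL}$. Put $\gamma_\pm=\mu_\pm-s_1$, and take $\kappa$ so small that $\gamma_+\ge\mu_+/2$.

**(a)** Under the hold at $\mu_-$, Duhamel's formula and (C1) give $\|\zeta(t)\|\le Ce^{\gamma_-t}\|\zeta(0)\|$ on a ball independent of $\kappa$. On this ball define

$$
\Lambda(\zeta(0))=\Pi_1\zeta(0)+\int_0^\infty e^{-\mu_-t}e^{-tL}\Pi_1P\mathcal N(\zeta(t))\,dt .
$$

The integrand is $O(e^{\gamma_-t}\|\zeta(0)\|^2)$, which proves the estimate in (a). The second bound in (C1) gives

$$
\zeta(t)=e^{\mu_-t}e^{tL}\Lambda(\zeta(0))+o(e^{\gamma_-t}).\tag{C2}
$$

Extend $\Lambda$ to $\mathcal B$ by $\Lambda(\zeta(0))=e^{-\mu_-t}e^{-tL}\Lambda(\zeta(t))$, with $t$ large. The nonlinearity is polynomial on a Banach algebra, so Picard iteration shows that the solution maps and $\Lambda$ are analytic.

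**(b)** For $t\le0$, consider

$$
\zeta_\xi(t)=e^{\mu_+t}e^{tL}\xi+\int_{-\infty}^te^{\mu_+(t-t')}e^{(t-t')L}P\mathcal N(\zeta_\xi(t'))\,dt' .
$$

For small $\xi$, this is a contraction in the norm $\sup_{t\le0}e^{-\gamma_+t}\|\zeta(t)\|_{H^2}$, uniformly in $\kappa$. Its solution depends analytically on $\xi$, and the integral term is $O(e^{2\gamma_+t}|\xi|^2)$. Set $W(\xi)=\zeta_\xi(0)$. By uniqueness, $W$ and $\Lambda$ commute with reflections.

**(c)** Let $\mathcal T$ be the period of $e^{tJ_{s_1}}$. By (C2), a hold at $\mu_-$ of length $j\mathcal T$ produces the state

$$
e^{\gamma_-j\mathcal T}\big(\Lambda(\zeta)+o(1)\big)\qquad(j\to\infty).
$$

One further period at a suitable constant $\mu$ multiplies this state by any chosen factor in $[e^{\gamma_-\mathcal T},e^{\gamma_+\mathcal T}]$, up to a relative error $o(1)$. We can therefore reach states

$$
e^{-\gamma_+n_j\mathcal T}\big(\xi+o(1)\big)
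$$

with integers $n_j\to\infty$. They differ from $\zeta_\xi(-n_j\mathcal T)$ by $o(e^{-\gamma_+n_j\mathcal T})$.

Now hold at $\mu_+$ for the time $n_j\mathcal T$. By (C1), Gronwall's inequality and the integrability of $\|\zeta_\xi(t)\|$, the difference grows by at most a factor $Ce^{\gamma_+n_j\mathcal T}$. The final states thus converge to $W(\xi)$. ∎
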